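\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}
\DeclareMathOperator{\cl}{cl}
\newcommand{\ba}{\backslash}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Matroids with large cocircuits]{Unavoidable Minors of Matroids with Minimum Cocircuit Size Four, Five, or More}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mizell and Oxley found the nine minor-minimal simple matroids whose cocircuits all have at least four elements. This paper considers what happens when four is replaced by $k$. The list of minimal matroids is still finite for $k=5$, but it is infinite for every $k\ge 60$. Nevertheless, when $k$ is large, every such matroid has as a minor a long line, or the cycle matroid, bond matroid, or dual bicircular matroid of a large complete graph. This proves a conjecture of Davies, Hatzel, Knauer, McCarty, and Ueckerdt. For $k=4$, eight of the nine matroids suffice in the $3$-connected case.
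\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $k$, let $\cM_k$ be the class of non-empty simple matroids with no cocircuit of size less than $k$. The aim of this paper is to extend the following theorem of Mizell and Oxley \cite{MO} to larger values of $k$.

\begin{theorem}\label{MO}
The minor-minimal members of $\cM_4$ are $U_{2,5}$, $F_7$, $F_7^-$, $P_7$, $M^*(K_{3,3})$, $Q_9$, $M(K_5)$, $M(K_{2,2,2})$, and $H_{12}$.
\end{theorem}

Here $Q_9$ is a ternary matroid of rank four defined in \cite{MO}. The rank-$3$ matroid $O_7$ has a four-point line $\{a,b,c,d\}$ and three-point lines $\{p,f,a\}$, $\{p,g,d\}$, and $\{f,g,b\}$. The $2$-sum of two copies of $O_7$ with basepoint $p$ is $H_{12}$.

Our main result shows that a finite list also exists for the next value of $k$, and that this fails for all large $k$.

\begin{theorem}\label{main}
Up to isomorphism, $\cM_5$ has finitely many minor-minimal members. For every $k\ge 60$, the class $\cM_k$ has infinitely many.
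\end{theorem}

The proof does not produce the list for $k=5$, and the values $6\le k\le 59$ remain open. Although there is no exact analog of Theorem~\ref{MO} for large $k$, there is an approximate one. We write $B(G)$ for the bicircular matroid of a graph $G$.

\begin{theorem}\label{large}
For every integer $t\ge4$, there is an integer $k$ such that every member of $\cM_k$ has $U_{2,t}$, $M(K_t)$, $M^*(K_t)$, or $B^*(K_t)$ as a minor.
\end{theorem}

Conversely, for fixed $k$ and large $t$, each of these four matroids has a minor in $\cM_k$. For the last two, take $M^*(G)$ and $B^*(G)$, where $G$ is a $3$-connected cubic graph of large girth. Thus Theorem~\ref{large} determines exactly which minor-closed classes meet every $\cM_k$. Its dual was conjectured by Davies, Hatzel, Knauer, McCarty, and Ueckerdt \cite[Conjecture~8]{DHKMU}.

\begin{corollary}
For every positive integer $t$, each non-empty cosimple matroid of sufficiently large girth has $U_{t,t+2}$, $M(K_t)$, $M^*(K_t)$, or $B(K_t)$ as a minor.
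\end{corollary}

We also sharpen Theorem~\ref{MO} for $3$-connected matroids by removing the one matroid in its list that is not $3$-connected.

\begin{theorem}\label{threeconn}
Every $3$-connected member of $\cM_4$ has $U_{2,5}$, $F_7$, $F_7^-$, $P_7$, $M^*(K_{3,3})$, $Q_9$, $M(K_5)$, or $M(K_{2,2,2})$ as a minor.
\end{theorem}

The graphic case of Theorem~\ref{MO} goes back to Halin and Jung \cite{HJ}. Fijav\v{z} and Wood \cite{FW} studied minor-minimal graphs of larger minimum degree. For graphs, all such lists are finite by the Graph Minor Theorem \cite{RS}, which has no counterpart for arbitrary matroids. The graphic and cographic cases of Theorem~\ref{large} are due to Mader \cite{Mader} and Thomassen \cite{Thomassen}. Davies et al.\ \cite{DHKMU} proved it for matroids representable over a fixed finite field. On the way to Theorem~\ref{main}, we extend the grid theorem of Geelen, Gerards, and Whittle \cite{GGW} to all matroids with no $U_{4,6}$-minor.

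\section{Preliminaries}

Undefined terms, and standard facts used without reference, can be found in \cite{Oxley}. Let $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$. This number is monotone in $X$ and $Y$, and it bounds the rank of $\cl(X)\cap\cl(Y)$. When it is zero, $X$ and $Y$ are \emph{skew}. Let $\lambda(X)=\sqcap(X,E-X)$, and let $\kappa(X,Y)$ be the least value of $\lambda(S)$ with $X\subseteq S\subseteq E-Y$. The function $\lambda$ is submodular, is unchanged by duality, and does not increase when minors are taken. If $K\cap X=\emptyset$, then
\begin{equation}\label{drop}
\lambda_{M/K}(X)=\lambda_M(X)-\sqcap_M(X,K).
\end{equation}
If $N$ is $M|Y$ or $M/(E-Y)$, and $S\subseteq Y$, then
\begin{equation}\label{lift}
\lambda_M(S)\le\lambda_N(S)+\lambda_M(Y).
\end{equation}

We measure branch-width by $\lambda$ rather than by $\lambda+1$. Removing an element lowers the branch-width by zero or one. A matroid of branch-width at least two has a $3$-connected minor of the same branch-width. If the branch-width is $w$ and $Z$ is a set of at least two elements, then there is a partition $(X,Y)$ of $E$ with $\lambda(X)\le w$ such that each side contains at least a third of $Z$.

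We shall use four known theorems. The first is Tutte's Linking Theorem in the form proved in \cite{GGW} (see also \cite[Theorem~8.5.7]{Oxley}).

\begin{theorem}\label{link}
For disjoint sets $X$ and $Y$ in a matroid $M$, there is a partition $(K,D)$ of $E(M)-(X\cup Y)$ such that $K$ is independent and skew to each of $X$ and $Y$, the set $D$ is coindependent, and $\lambda_{M/K\ba D}(X)=\kappa_M(X,Y)$.
\end{theorem}

The others are due to Geelen and Whittle \cite{GW}, to Geelen and Kabell \cite{GK}, and to Geelen, Gerards, and Whittle \cite{GGW}, respectively.

\begin{theorem}\label{density}
For every $t$, there is an integer $c$ such that $|E(M)|\le c\,r(M)$ for every simple matroid $M$ with no $U_{2,t}$- or $M(K_t)$-minor.
\end{theorem}

\begin{theorem}\label{EP}
For every $t$, there is an integer $R$ such that every matroid of rank exceeding $R$ with no $U_{t,2t}$-, $M(K_t)$-, or $B(K_t)$-minor has two disjoint cocircuits.
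\end{theorem}

\begin{theorem}\label{grid}
For all $n$ and $q$, every matroid of sufficiently large branch-width has $U_{2,q+2}$, $U_{q,q+2}$, or the cycle matroid of the $n\times n$ grid as a minor.
\end{theorem}

We end the section with two elementary lemmas.

\begin{lemma}\label{uniform}
For all $\rho$ and $m\ge2$, every sufficiently large simple matroid of rank at most $\rho$ has a $U_{a,m}$-restriction for some $a\ge2$.
\end{lemma}

\begin{proof}
By Ramsey's Theorem, there is an $m$-element set in which, for each $j\le\rho+1$, the $j$-element subsets are all independent or all dependent.
\end{proof}

The second lemma is a form of the Bixby--Coullard inequality.

\begin{lemma}\label{BC}
If $(S_1,T_1)$ and $(S_2,T_2)$ are partitions of $E(M)-X$, then
\[
\lambda_{M/X}(S_1)+\lambda_{M\ba X}(S_2)\ge\lambda_M(S_1\cap S_2)+\lambda_M(T_1\cap T_2)-\lambda_M(X).
\]
\end{lemma}

\begin{proof}
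By submodularity, $r(S_1\cup X)+r(S_2)\ge r(S_1\cap S_2)+r(S_1\cup S_2\cup X)$. Add the same inequality for $T_1$ and $T_2$, and subtract $r(X)+r(E-X)+r(M)$ from both sides.
\end{proof}

\section{Structural Lemmas for Large Cocircuits}\label{sec:large}

This section prepares for Theorem~\ref{large}, and we work in the dual. Fix $t\ge4$, and let $\cN$ be the class of matroids with no $U_{t-2,t}$-, $M(K_t)$-, $M^*(K_t)$-, or $B(K_t)$-minor. This class is closed under parallel extension. Let $c$ and $R$ be given by Theorems~\ref{density} and~\ref{EP}.

A matroid is \emph{round} if it has no two disjoint cocircuits, that is, if it is not the union of two hyperplanes. A set is round if the restriction to it is. By induction, a set of rank $j$ is a union of at most $2^j$ round sets. In a member of $\cN$, every round set has rank at most $R$.

The plan is as follows. Lemma~\ref{sample} is a criterion for the existence of small circuits. It adapts the proof of Haussler's packing lemma \cite{Haussler}, which Davies et al.\ \cite{DHKMU} used over finite fields. We first apply it to the duals of members of $\cN$ to get small cocircuits. These are used, in Lemma~\ref{cover}, to cover each member of $\cN$ by linearly many sets of bounded rank. The criterion can then be applied to $\cN$ itself.

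\begin{lemma}\label{sample}
Let $d$, $h$, and $s$ be positive integers. In each member of a minor-closed class, let certain dependent sets of size at most $h$ be called \emph{clusters}. Suppose that every member $N$ satisfies the following.
\begin{enumerate}
\item[(i)] Every set of more than $d\,r(N)$ elements contains a cluster.
\item[(ii)] For every basis $A$, there are sets $A_y\subseteq A$ of size at most $s$, one for each $y\notin A$, with this property: if $b\in A$, and $F\subseteq E(N)-A$ is a cluster of $N/b$ with $b\in\cl_N(F)$, then $b\in A_y$ for some $y$ in $F$.
\end{enumerate}
Then every member $N$ with $r^*(N)>0$ has a circuit of size at most $(h+4dhs)|E(N)|/r^*(N)$.
\end{lemma}

\begin{proof}
Let $N$ have girth $g$ and a basis $B$, which we may assume is non-empty. Let $S=E(N)-B$ and $a=\min\{|B|,\lceil|S|/2d\rceil\}$. For each $(a-1)$-element subset $A'$ of $B$, fix a maximal family $\cF(A')$ of disjoint clusters of $N/(B-A')$ contained in $S$. By (i), this family has at least $|S|/2h$ members.

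Choose $A'$ uniformly at random, then choose $b$ uniformly from $B-A'$, and let $A=A'\cup b$. Let $\mu$ be the expected number of members of $\cF(A')$ that span $b$ in $N/(B-A)$. For $F$ in $\cF(A')$, the set $F\cup(B-A')$ contains a circuit. This circuit has at least $g-h$ elements in $B-A'$, and $F$ is counted whenever $b$ is one of them. Thus $\mu\ge|S|(g-h)/(2h|B|)$.

On the other hand, given $A$, the element $b$ is uniform in $A$. The members of each $\cF(A-b)$ are disjoint, so (ii), applied to $N/(B-A)$, gives $\mu\le s|S|/a$. Hence $g\le h+2hs|B|/a$. As $|B|/a\le2d|E(N)|/|S|$, the lemma follows.
\end{proof}

\begin{lemma}\label{smallco}
There is an integer $c_1$ such that every $N$ in $\cN$ of positive rank has a cocircuit of size at most $c_1|E(N)|/r(N)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{sample} to the duals of the members of $\cN$, taking the clusters to be the circuits of size at most two. Theorem~\ref{density} gives (i). For (ii), let $M$ be such a dual, with a basis $A$. Form a graph on the points of $M$ by joining two points when they form a triangle with an element of $A$. An independent set $I$ of points induces at most $|I|$ edges, because distinct edges give distinct elements of $A\cap\cl(I)$.

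Suppose that $m$ edges join disjoint independent sets $I$ and $J$. Split $I$ at random into $I_1$ and $I_2$. If $y\in J$ has $\delta$ neighbors in $I$, then, by pairing these neighbors, we see that the smaller of the numbers of them in $I_1$ and $I_2$ has expectation at least $(\delta-1)/4$. Fix a split for which these minima sum to at least $(m-|J|)/4$. For $X\subseteq J$, submodularity gives $r_{M/I_1}(X)+r_{M/I_2}(X)\ge|X|$. By the Matroid Union Theorem, $J$ has a partition $(J_1,J_2)$ with $I_1\cup J_1$ and $I_2\cup J_2$ independent. These two sets induce at least $(m-|J|)/4$ edges in total, so $m\le5(|I|+|J|)$.

By Theorem~\ref{density} and Edmonds' Covering Theorem, any $n$ points can be partitioned into $c$ independent sets, so they induce at most $5cn$ edges. Hence the graph has an orientation with all out-degrees at most $10c$. Let $A_y$ consist of the elements of $A$ that are parallel to $y$ or lie on a line spanned by an edge leaving the point containing $y$. Then $|A_y|\le20c+1$. If $F$ and $b$ are as in (ii), then $F\cup b$ is a circuit of $M$ of size two or three, so (ii) holds.
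\end{proof}

Call elements $x$ and $y$ \emph{tied} if every cocircuit containing $x$ meets every cocircuit containing $y$. Equivalently, every cocircuit containing $x$ spans $y$. Thus the elements tied to $x$ form a flat.

\begin{lemma}\label{tied}
Let $N$ be in $\cN$, and let $G$ be a round set of $N$.
\begin{enumerate}
\item[(i)] Any two elements of $\cl(G)$ are tied.
\item[(ii)] If $x\in\cl(G\cup y)-\cl(G)$, then $x$ and $y$ are tied.
\item[(iii)] If $I$ and $J$ are disjoint independent sets of size $R+1$, then some element of $I$ is not tied to some element of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cocircuit that meets $G$ contains a cocircuit of $N|G$, and so spans $G$. This gives (i). In (ii), a cocircuit containing $x$ either contains $y$ or meets $G$. In the second case, it spans $G\cup x$, and hence $y$.

Suppose that (iii) fails. Let $(X,Y)$ partition $E(N)$ with $I\subseteq X$ and $J\subseteq Y$. If $\lambda(X)\le R$, then $I\not\subseteq\cl(Y)$ and $J\not\subseteq\cl(X)$. Then $X$ contains a cocircuit meeting $I$, and $Y$ contains one meeting $J$, a contradiction. Thus $\kappa(I,J)=R+1$. By Theorem~\ref{link}, followed by further contraction, some contraction of $N$ has both $I$ and $J$ as bases. Each of its cocircuits is a cocircuit of $N$ meeting both $I$ and $J$. This contraction is therefore round and has rank $R+1$, a contradiction.
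\end{proof}

Let $c_2=c_1R$, and fix an integer $\theta>\max\{2^{R+1},8c_2+2\}$. We use weighted covers of the kind introduced by Geelen and Nelson \cite{GN}. The \emph{cost} of a set $G$ is $\theta^{r(G)}$. Let $\tau(X)$ be the least total cost of a partition of the non-loop elements of $X$, and let $\tau(N)=\tau(E(N))$. This function is monotone and subadditive, does not increase under contraction, and satisfies $r(X)\le\tau(X)\le\theta^{r(X)}$. Any subfamily of an optimal partition is an optimal partition of its union. No part of an optimal partition is a union of fewer than $\theta$ sets of smaller rank. In particular, each part is round.

The next proof follows Mader's method of examining a vertex of small degree in a minimal dense graph.

\begin{lemma}\label{cover}
There are integers $d$ and $\rho$ such that every $N$ in $\cN$ has $\tau(N)\le d\,r(N)$ and, if $r(N)>0$, has a cocircuit of rank at most $\rho$.
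\end{lemma}

\begin{proof}
We first show the following.

\begin{sublemma}\label{cheap}
Every $N$ in $\cN$ of positive rank has a cocircuit $D$ such that $\tau(D)\le c_2\tau(N)/r(N)$.
\end{sublemma}

In each part $G$ of an optimal partition of $E(N)$, keep only a basis, and replace each element of this basis by $\theta^{r(G)}$ parallel elements. The resulting member of $\cN$ has rank $r(N)$ and at most $R\tau(N)$ elements. Take a cocircuit of it as in Lemma~\ref{smallco}. The corresponding cocircuit $D$ of $N$ meets a part only if it meets the chosen basis of that part. Thus \ref{cheap} holds.

By \ref{cheap}, it suffices to find $d$, for we may then take $\rho=c_2d$. Let $d\ge\theta$ be large, and let $N$ be a minor-minimal member of $\cN$ with $\tau(N)>d\,r(N)$. Deleting an element shows that $\tau(N)\le2d\,r(N)$. Hence $N$ has a cocircuit $D$ with $\tau(D)\le2c_2d$. For $e$ in $D$, let $W_e$ be the set of elements of $D$ that are tied to $e$.

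\begin{sublemma}\label{We}
$\tau(W_e)\ge3d/4$ for all $e$ in $D$.
\end{sublemma}

Let $G$ be a part of an optimal partition for $N/e$, and let $j=r_{N/e}(G)$. As $E(N)-D$ does not span $e$, we have $r_N(G-D)\le j$. If $G\cup e$ is round in $N$, then $G-W_e\subseteq G-D$, so $\tau_N(G-W_e)\le\theta^j$.

Otherwise, $N|(G\cup e)$ is the union of two hyperplanes $H_1$ and $H_2$, each a union of at most $2^j$ round sets. One of these round sets has rank $j$ in $N/e$, and we may assume it lies in $H_1$. It then spans $H_1$, and $e\in H_2-H_1$. By Lemma~\ref{tied}(ii), every element of $G-H_1$ is tied to $e$. Hence $G-W_e\subseteq H_1\cup(H_2-D)$, where $r(H_2-D)\le j-1$. If $H_1$ avoids $D$, then again $\tau_N(G-W_e)\le\theta^j$. If $H_1$ meets $D$, call $G$ \emph{exceptional}. In that case,
\[
\tau_N(G-W_e)\le\theta^j+\theta^{j-1}\quad\text{and}\quad\tau_N(G-D)\le2\theta^{j-1}.
\]

Let $\Sigma$ be the sum of $\theta^{j-1}$ over the exceptional parts. These parts form an optimal partition of their union in $N/e$, so $\theta\Sigma\le\tau(D)+2\Sigma$. Thus $\Sigma\le d/4$. As $W_e$ contains the parallel class of $e$, we have $\tau(N)\le\tau(W_e)+\tau(N/e)+\Sigma$. By minimality, $\tau(N)-\tau(N/e)>d$, so \ref{We} holds.

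Now take an optimal partition of $D$. A part not contained in $W_e$ meets $W_e$ in a set of smaller rank. These intersections have total cost at most $\tau(D)/\theta\le d/4$, so the parts contained in $W_e$ have total cost at least $d/2$. Choose a part at random, with probability proportional to its cost. Each $W_e$ contains it with probability at least $1/(4c_2)$.

Let $n=4c_2(R+1)$. As $d$ is large and $\tau(D)\ge d/2$, there is an independent $n$-element subset $I_0$ of $D$. The expected number of elements $e$ of $I_0$ for which $W_e$ contains the random part is at least $R+1$. Hence, with probability at least $1/n$, there are at least $R+1$ such elements. It follows that some $(R+1)$-element subset $I$ of $I_0$ satisfies
\[
\tau\Big(\bigcap_{e\in I}W_e\Big)\ge\frac{d}{n2^{n+1}}.
\]
For large $d$, this intersection has rank at least $2R+2$, contrary to Lemma~\ref{tied}(iii).
\end{proof}

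\begin{lemma}\label{smallcircuit}
There is an integer $c_3$ such that every $N$ in $\cN$ with $r^*(N)>0$ has a circuit of size at most $c_3|E(N)|/r^*(N)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{sample}, taking a cluster to be a minimal set $F$ with $|F|\ge\theta^{r(F)}$. Such a set is dependent, has exactly $\theta^{r(F)}$ elements, and is not a union of $\theta$ sets of smaller rank. Hence it is round, and $|F|\le\theta^R$. If $X$ contains no cluster, then $|X|\le\tau(X)\le d\,r(N)$, so (i) holds.

For (ii), we define flats $E(N)=U_0\supset U_1\supset\cdots$, ending at rank zero. Given $U_i$ of positive rank, let $K$ be a basis of $N/U_i$. By Lemma~\ref{cover}, $N/K$ has a cocircuit $D$ of rank at most $\rho$. Let $U_{i+1}=U_i-D$ and $W_i=U_i\cap\cl_{N/K}(D)$. Then $W_i$ is a flat of $N$ of rank at most $\rho$. It contains $U_i-U_{i+1}$, along with every element of $U_i$ that is tied to an element of that set.

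For a non-loop $y$, let $i(y)$ be the index $i$ with $y\in U_i-U_{i+1}$. Given a basis $A$, let $A_y$ consist of the elements of $A$ that lie in $W_{i(y)}$, or in some $W_i$ for which
\[
\sqcap(W_{i(y)},U_i)>\sqcap(W_{i(y)},U_{i+1}).
\]
There are at most $\rho$ such indices $i$, so $|A_y|\le\rho+\rho^2$.

Let $F$ and $b$ be as in (ii). Then $F$ contains no loop of $N$, and it is a union of at most $2^{R+1}$ round sets of $N$. One of these, $G$ say, is non-empty and spans $F$ in $N/b$. Choose $y$ in $G$ with $i(y)$ least. By Lemma~\ref{tied}(i), $G\subseteq W_{i(y)}$. Thus we may assume that $b\notin\cl(G)$. Choose $x$ in $F-\cl(G)$. By Lemma~\ref{tied}(ii), $x$ is tied to $b$. If $i(x)\le i(b)$, then $b\in A_x$. Otherwise, let $i=i(b)$. Then $x\in U_{i+1}$, so $b$ is spanned by $W_{i(y)}\cup U_{i+1}$ but not by $U_{i+1}$. Hence the displayed inequality holds, and $b\in A_y$.
\end{proof}

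\section{Structural Lemmas for Cocircuit Size Five}\label{sec:five}

We continue to work in the dual. Call a matroid \emph{good} if it is non-empty and cosimple, and has girth at least five. Examples are $U_{4,6}$ and the cycle matroid of the dodecahedron. Lemmas~\ref{twolines}--\ref{newgrid} prove a grid theorem, which bounds the branch-width of a minor-minimal good matroid. If such a matroid is large, it has a long chain of separations of equal order. As in \cite{GWRota}, we try to remove the elements between two of these separations. This may create a small circuit. Lemmas~\ref{basic}--\ref{pairs} limit the possibilities for that circuit, and Lemma~\ref{pump} uses them to obtain a contradiction.

\begin{lemma}\label{twolines}
Let $A$ and $C$ be sufficiently large disjoint sets in a matroid $N$ such that each of $N|A$ and $N|C$ is uniform of rank two or three. If $r(A\cup C)\ge4$ and $\kappa(A,C)\ge2$, then $N$ has a $U_{4,6}$-minor.
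\end{lemma}

\begin{proof}
Let $\rho=r(A\cup C)$, and note that $\sqcap(A,C)\le2$. Take $K$ as in Theorem~\ref{link}, and contract a maximal subset of $K$ that is skew to $A\cup C$. The rest of $K$ now lies in $\cl(A\cup C)$ and contains a set $J$ of size $2-\sqcap(A,C)$. This set is independent and skew to each of $A$ and $C$.

Choose $r(A)$ elements of $A$ and then $r(C)$ elements of $C$, one at a time, as follows. Consider the flats spanned by subsets of $J$ and the earlier choices, with or without $C$. When choosing from $A$, avoid all such flats that do not contain $A$, and do likewise for $C$. Each flat excludes at most two elements, so this is possible.

Together with $J$, we have $\rho+2$ elements. Take $\rho$ of them, say $J_1\cup A_1\cup C_1$ with $J_1\subseteq J$, $A_1\subseteq A$, and $C_1\subseteq C$. Then $J_1\cup A_1$ is independent, and $r(J_1\cup A_1\cup C)=\min\{|J_1|+r(C)+|A_1|,\rho\}=\rho$. Hence each element of $C_1$ in turn raises the rank. Thus $N$ has a $U_{\rho,\rho+2}$-minor.
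\end{proof}

An \emph{$m$-stack} in $N$ is a pair $(Z_1,Z_2)$ of disjoint sets for which both $N|Z_1$ and $(N/Z_1)|Z_2$ are isomorphic to $U_{2,m}$.

\begin{lemma}\label{stack}
There is an integer $m$ such that if $N$ is $3$-connected and has no $U_{4,6}$-minor, then no minor of $N$ has an $m$-stack.
\end{lemma}

\begin{proof}
Let $(Z_1,Z_2)$ be an $m$-stack in $N/K$, where $m$ is large. In any contraction of $N$ by a subset of $K$, a set that contains two elements of some $Z_i$ and misses two others has $\lambda\ge2$. Say that a set \emph{splits} if it contains at least two elements of $Z_1$ and misses at least two of $Z_2$. Every splitting set of $N$ has $\lambda\ge2$. Choose a maximal subset $K'$ of $K$ such that this remains true in $N_1=N/K'$.

For each $e$ in $K-K'$, choose a splitting set $S_e$ with $\lambda_{N_1/e}(S_e)\le1$, containing $Z_1$ if possible. Then $S_e$ misses at most one element of $Z_1$ and contains at most one of $Z_2$. Also $\lambda_{N_1}(S_e)\le2$. If $S_e$ and $S_f$ miss different elements of $Z_1$, then $\lambda_{N_1/e}(S_e\cap S_f)\ge2$. By submodularity, $\lambda_{N_1/e}((S_e\cup S_f)-e)\le1$, contrary to the choice of $S_e$. Hence all the sets $S_e$ contain a common $(m-1)$-element subset $Z_1'$ of $Z_1$.

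Intersect the sets $S_e$ one at a time. At each step, the union of the two sets involved splits, so their intersection has $\lambda_{N_1}\le2$. The final intersection contains $Z_1'$ and avoids $K-K'$. Thus $\sqcap_{N_1}(Z_1',K-K')\le2$, and so $r_{N_1}(Z_1')\le4$. Interchanging the two sides, and using $r_{N/K}(Z_2)\le4$, we find $m-1$ elements of $Z_2$ that have rank at most six in $N_1$.

By Lemma~\ref{uniform}, $N_1$ has large uniform restrictions on sets $A\subseteq Z_1$ and $C\subseteq Z_2$. Each has rank two or three, as there is no $U_{4,6}$-minor. Moreover, $r(A\cup C)\ge4$ and $\kappa(A,C)\ge2$. This contradicts Lemma~\ref{twolines}.
\end{proof}

\begin{lemma}\label{newgrid}
For every $n$, each matroid with no $U_{4,6}$-minor and sufficiently large branch-width has the cycle matroid of the $n\times n$ grid as a minor.
\end{lemma}

\begin{proof}
Let $N$ be a $3$-connected matroid with neither minor, and let $m$ be as in Lemma~\ref{stack}. By Theorem~\ref{grid}, there is an integer $w\ge4$, depending only on $n$, such that every minor of $N$ of branch-width at least $w-3$ has a $U_{2,m}$-minor. Let $m_1$ be large in terms of $m$ and $w$, and let $q=3\cdot6^{3w}m_1$. If the branch-width of $N$ is large enough, then Theorem~\ref{grid} gives a $U_{2,q}$-minor. Removing elements one at a time on the way to this minor, we reach a matroid $N_1$ of branch-width exactly $3w$. Let $(N_1/K)|Z\cong U_{2,q}$.

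\begin{sublemma}\label{sides}
If $(X,Y)$ partitions $E(N_1)$ with $\lambda(X)\le3w$ and $|X\cap Z|\ge m_1$, then $N_1\ba X$ and $N_1/X$ have branch-width less than $w$.
\end{sublemma}

Obtain $N_2$ from $N_1$ by contracting a maximal subset of $K\cap X$ that is skew to $Y$. In $N_2$, the rest of $K\cap X$ lies in $\cl(Y)$, so it has rank at most $3w$. Hence $r_{N_2}(X\cap Z)\le6w+2$. By Lemma~\ref{uniform}, $N_2$ has a uniform restriction of rank two or three on a subset $A$ of $X\cap Z$ with $|A|>m$. A $U_{2,m}$-minor of $N_2/A$ would give an $m$-stack in a minor of $N$. Thus $N_2/A$ has branch-width less than $w-3$. Since $N_1/X$ is a minor of $N_2/A$, while $N_1|Y=N_2|Y$ and $r_{N_2}(A)\le3$, we see that \ref{sides} holds.

Let $j$ be least such that some partition $(X,Y)$ of $E(N_1)$ has $\lambda(X)\le j$ and at least $6^jm_1$ elements of $Z$ on each side. Then $j\le3w$. By \ref{sides}, $Y$ has partitions $(S_1,T_1)$ and $(S_2,T_2)$, each side containing at least a third of $Y\cap Z$, with $\lambda_{N_1/X}(S_1)<w$ and $\lambda_{N_1\ba X}(S_2)<w$. After interchanging $S_2$ and $T_2$ if necessary, each of $S_1\cap S_2$ and $T_1\cap T_2$ contains at least a sixth of $Y\cap Z$. By the choice of $j$, both sets have $\lambda\ge j$, so Lemma~\ref{BC} gives $j<2w$.

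By \ref{sides}, both $N_1|X$ and $N_1|Y$ have branch-width less than $w$. Joining their branch-decompositions and using \eqref{lift}, we find that $N_1$ has branch-width less than $w+j<3w$, a contradiction.
\end{proof}

For the rest of this section, $N$ is a minor-minimal good matroid with ground set $E$, where $|E|>30$. Then $N$ has neither $U_{4,6}$ nor the cycle matroid of the dodecahedron as a minor. Every planar graph is a minor of a grid, so Lemma~\ref{newgrid} gives an absolute bound on the branch-width of $N$. A quantity is \emph{bounded} if it has an upper bound that depends only on the bounds in the hypotheses. To bound the size of a family, we suppose that it is \emph{large}, and repeatedly pass to subfamilies whose sizes tend to infinity with the original size.

\begin{lemma}\label{basic}
Each element of $N$ is in at least one and at most twelve triads. A set of bounded rank in $N$ or $N^*$ has bounded size. If $\lambda(X)$ is bounded, then so are $|\cl^*(X)-X|$ and the number of triads meeting both $X$ and $E-X$.
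\end{lemma}

\begin{proof}
As neither $N\ba e$ nor $N/e$ is good, $e$ is in a triad and in a $5$-circuit. Every triad containing $e$ contains another element of this circuit. Since $N^*$ has no $U_{2,6}$-minor, two elements are in at most three common triads. This proves the first assertion. The second follows from Lemma~\ref{uniform}, since $N$ has girth at least five and no $U_{4,6}$-minor. Finally, $\cl^*(X)-X$ and $\cl^*(E-X)\cap X$ have bounded rank in $N^*$, and a triad meeting both $X$ and $E-X$ meets one of these sets.
\end{proof}

\begin{lemma}\label{petals}
Let $P_1,\dots,P_n$ be disjoint non-empty subsets of $E$, where $n\ge2$. If every union of these sets has $\lambda\le s$, then $n\le18s$.
\end{lemma}

\begin{proof}
Fix a basis $B$. For each $i$, the matroid $N/(P_i\cap B)\ba(P_i-B)$ has a set $F_i$ that is a circuit of size at most four or a cocircuit of size at most two. Suppose that at least half of these sets are circuits; the argument for cocircuits is dual. The digraph with an arc from $i$ to $j$ when $F_i$ meets $P_j$ has out-degrees at most four, so it is $9$-colorable. Hence there is a set $I$ of at least $n/18$ indices such that each $F_i$ with $i\in I$ is a circuit avoiding $P=\bigcup_{j\in I}P_j$.

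For $i$ in $I$, some circuit of $N$ is contained in $F_i\cup(P_i\cap B)$ and meets $P_i$. Thus $P_i\cap B$ is dependent in $N/(E-P)$. As $P\cap B$ is independent in $N$, it follows that $\lambda(P)\ge|I|$.
\end{proof}

\begin{lemma}\label{pairs}
If $\lambda(W)$ is bounded, then so is the number of elements of $N/W$ that are in circuits of size at most two.
\end{lemma}

\begin{proof}
The set of loops of $N/W$, and each parallel class of $N/W$, has bounded rank in $N$, and hence bounded size. Suppose, then, that $N/W$ has a large family of circuits $Q_i=\{c_i,d_i\}$ from distinct parallel classes. Choose a triad $T_i$ of $N$ containing $c_i$. By Lemma~\ref{basic}, we may assume that these triads avoid $W$ and each other. By orthogonality, $T_i=\{c_i,d_i,z_i\}$ for some $z_i$.

A circuit of $N$ contained in $\bigcup Q_i$ is a union of at least three of the pairs. Thus, after all the $c_i$ are contracted, the $d_i$ form a simple matroid of rank at most $\lambda(W)$. By Lemma~\ref{uniform}, we may assume that, for some bounded $a\ge2$, every union of $j$ pairs has rank $j+\min\{j,a\}$. Obtain $N'$ from $N$ by contracting $a-2$ of the pairs, along with the elements $c_i$ of sixteen other pairs. Let $A$ consist of the remaining elements of those sixteen pairs, and discard all the indices just used. Then $N'|A\cong U_{2,16}$. In $N'$, the line $A$ is spanned by $Q_i\cup Q_j$ for all distinct $i$ and $j$, and by $Q_i\cup p$ for all $p$ in $A$.

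Let $H=N'/A$. In $H$, each $Q_i$ is a circuit and each $T_i$ is a triad. Obtain $H^\circ$ from $H$ by contracting every $c_i$ and deleting every $d_i$, and let $Z$ be the set of all the $z_i$. We recover $H$ from $H^\circ$ by \emph{restoring} each $Q_i$, that is, by adding $c_i$ in series with $z_i$ and then adding $d_i$ in parallel with $c_i$.

We shall construct small good minors of $N$ in the following way. Let $J$ be independent in $H$, and let $N_0$ be a restriction of $N'/J$. Let $H_0$ be the corresponding restriction of $H/J$, with any element of $A$ regarded as a loop. Then $H_0$ is a quotient of $N_0$, so every circuit of $N_0$ is a union of circuits of $H_0$. The rank of a set in $N_0$ exceeds its rank in $H_0$ by at most two, with equality when the set spans $A$. In particular, $Q_i\cup Q_j$ is independent in $N_0$ if it has rank two in $H_0$. Also, a cocircuit of $N_0$ whose complement spans $A$ is a cocircuit of $H_0$.

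\begin{sublemma}\label{nofour}
No minor of $H^\circ$ with ground set in $Z$ is $U_{2,4}$ or $U_{3,4}$.
\end{sublemma}

Given such a minor, restore its four pairs and, in the case of $U_{3,4}$, contract three of the $z_i$. The resulting matroid $H_0$ is cosimple, and its only circuits with fewer than five elements are the four pairs. Thus $N_0$ has girth at least five. A cocircuit of $N_0$ of size at most two would avoid two of the pairs, and so would be a cocircuit of $H_0$. Hence $N_0$ is good. This contradiction proves \ref{nofour}.

This has two consequences in any minor of $H^\circ$. First, by Lemma~\ref{uniform}, a large set of non-loops in $Z$ with bounded rank has a large subset of parallel elements. Second, a large subset of $Z$ lying in one component has a large subset whose elements become parallel in some contraction. Indeed, the set is the ground set of a connected minor, and a large connected matroid with no large circuit has a large cocircuit \cite[Section~4.3]{Oxley}.

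\begin{sublemma}\label{twoclasses}
$H^\circ$ has a rank-$2$ minor with three parallel classes $Z_1$, $Z_2$, and $\{f\}$, where $Z_1$ and $Z_2$ are large subsets of $Z$.
\end{sublemma}

A set with bounded $\lambda$ in $H^\circ$ has bounded $\lambda$ in $N$ once its pairs are restored. By Lemma~\ref{petals}, we may therefore assume that $Z$ lies in one component of $H^\circ$. Take a partition $(X,Y)$ of $E(H^\circ)$ with $\lambda(X)$ bounded and at least a third of $Z$ on each side. By \eqref{lift} and Lemma~\ref{petals}, both $H^\circ|X$ and $H^\circ/X$ have boundedly many components. Thus we can contract an independent set of $H^\circ|X$ to make a large set $Z_1\subseteq X\cap Z$ parallel. We can also contract an independent set of $H^\circ/X$ to make a large set $Z_2\subseteq Y\cap Z$ parallel. Let $K$ be the union of these two independent sets. In $H^\circ/K$, the set $Z_1$ is still parallel, while $Z_2$ has bounded rank and avoids $\cl(Z_1)$. We may assume that $Z_2$ is also parallel there.

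Choose a maximal subset $K'$ of $K$ such that $Z_1\cup Z_2$ lies in one component of $G=H^\circ/K'$. For each $e$ in $K-K'$, some separator of $G/e$ contains $Z_1$ and avoids $Z_2$. By submodularity, the intersection of these separators has $\lambda_G\le1$, so $r_G(Z_1)\le2$. Likewise, $r_G(Z_2)\le2$. We may now assume that $Z_1$ and $Z_2$ lie in distinct parallel classes of $G$. Take a circuit meeting both, and contract it to a triangle meeting both. Thus \ref{twoclasses} holds.

Restore the pairs belonging to $Z_1\cup Z_2$ in this minor. The result is a restriction of $H/J$ for some independent set $J$, and $Z_1\cup Z_2\cup f$ is independent in it. In $N'/(J\cup Z_1\cup Z_2\cup f)$, the line $A$ and these pairs form a rank-$3$ restriction $\Pi$. The pairs avoid the closure of $A$. As $Q_i\cup p$ and $Q_i\cup Q_j$ span $A$, the pairs span distinct lines $\ell_i$ of $\Pi$.

For each of $Z_1$ and $Z_2$, at most three points lie on a third or more of the corresponding lines. Choose elements $x\in Q_{i'}$ and $y\in Q_{j'}$, where $z_{i'}\in Z_1$ and $z_{j'}\in Z_2$, lying in distinct points of $\Pi$ other than these six. Then choose $z_i$ in $Z_1$ and $z_j$ in $Z_2$ so that $\ell_i$ and $\ell_j$ avoid $\{x,y\}$. As $|A|=16$, some $p$ in $A$ is on no line of $\Pi$ spanned by two elements of $Q_i\cup Q_j\cup\{x,y\}$. Let
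\[
N_0=\big(N'/(J\cup\{z_{i'},z_{j'}\})\big)\big|\big(T_i\cup T_j\cup\{x,y,f,p\}\big).
\]
The matroid $H_0$ is graphic and cosimple. Its graph consists of a loop $p$, a triangle $\{x,f,y\}$, and two paths joining the ends of $x$ and of $y$. The first path is formed by $z_i$ and the doubled edge $Q_i$, and the second by $z_j$ and $Q_j$.

Consider a union of circuits of $H_0$ with at most four elements. If it is not $Q_i\cup Q_j$, then its intersection with $E(\Pi)$ is contained in $Q_i\cup x$, in $Q_j\cup y$, or in a set consisting of $p$ and two non-parallel elements of $Q_i\cup Q_j\cup\{x,y\}$. This intersection is independent in $\Pi$. Hence every such union is independent in $N_0$, so $N_0$ has girth at least five.

The sets $T_i\cup\{x,p\}$ and $T_j\cup\{y,p\}$ have rank at most four in $N_0$, so they are circuits. A cocircuit of $N_0$ of size at most two cannot have a complement that spans $A$. It therefore consists of one element from each of two of $Q_i$, $Q_j$, and $\{p\}$. This violates orthogonality with one of the last two circuits. Thus $N_0$ is good, a contradiction.
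\end{proof}

\begin{lemma}\label{pump}
There is an absolute bound on $|E|$.
\end{lemma}

\begin{proof}
Suppose that $E$ is large. A long path in a branch-decomposition gives a long chain of sets with $\lambda\le t$, where $t$ is bounded. Replace each set by its coclosure. This does not increase $\lambda$, and a long chain remains by Lemma~\ref{basic}. Divide it into many long blocks. If, for every block, some set with $\lambda<t$ lies between its first and last members, then these sets form a long chain, and we repeat with $t-1$. We thus obtain a long chain $X_1\subset\dots\subset X_n$ of non-empty proper coclosed sets, with complements $Y_i$, such that $\lambda(X_i)=t=\kappa(X_1,Y_n)$ for all $i$.

Take $(K,D)$ as in Theorem~\ref{link} for $X_1$ and $Y_n$. For $i\le j$, let $K_{ij}=K\cap(X_j-X_i)$ and $D_{ij}=D\cap(X_j-X_i)$. Whenever we pass to a subchain, we relabel it and restrict $K$ and $D$ to the new $X_n-X_1$. By \eqref{drop} and duality, we have the following.

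\begin{sublemma}\label{skew}
In $N$, the set $K\cap X_i$ is skew to $Y_i$, and $K\cap Y_i$ is skew to $X_i$. The same holds for $D$ in $N^*$.
\end{sublemma}

In particular, $D$ is coindependent in both $N|X_n$ and $N|Y_1$. In $N/K$, it is therefore spanned by each of $X_1$ and $Y_n$. Hence, using duality,
\begin{equation}\label{guts}
r_{N/K}(D)\le t\quad\text{and}\quad r_{N^*/D}(K)\le t.
\end{equation}

For $i<j$, the minor $N/K_{ij}\ba D_{ij}$ is not good. By \ref{skew}, its circuits and cocircuits that lie within $X_i$ or within $Y_j$ are circuits and cocircuits of $N$. It has no $2$-cocircuit meeting both sets, because $X_j$ is coclosed. Hence $N$ has a circuit $C_{ij}$ that consists of a subset of $K_{ij}$ and non-empty sets $L_{ij}\subseteq X_i$ and $R_{ij}\subseteq Y_j$, where $|L_{ij}|+|R_{ij}|\le4$.

Let $B_i$ and $B_i'$ be the sets of elements of $X_i$ and $Y_i$, respectively, that are in triads meeting both $X_i$ and $Y_i$. These sets have bounded size. As $X_i$ is coclosed, each such triad has two elements in $Y_i$. Thus $B_i\subseteq\cl^*(Y_i)$, and $B_i\cap D=\emptyset$ by \ref{skew}. We show next that, after passing to a subchain,

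\begin{sublemma}\label{both}
$C_{ij}$ meets $B_i$ if and only if it meets $B_j$.
\end{sublemma}

By \ref{skew}, if $i\le j$, then a cocircuit contained in $B_i\cup B_j\cup D$ meets $D$ only in $D_{ij}$. Taking $i=j$, we see that $B_i$ contains no loop of $N^*/D$. Each $B_i$ is contained in $K\cup B_1$, which has bounded rank in $N^*/D$ by \eqref{guts}. As $N^*$ has no $U_{2,6}$-minor, this set meets boundedly many points of $N^*/D$. We may thus assume that all the $B_i$ meet the same points. If $a\in B_i$ and $a'\in B_j$ are distinct elements of one point, then they lie in a cocircuit of $N$ contained in $\{a,a'\}\cup D_{ij}$. By orthogonality, $C_{ij}$ contains both or neither. Thus \ref{both} holds.

If $C_{ij}$ meets $B_i$ and $B_j$, then, by orthogonality, it also meets $B_j'$. If it meets neither, then orthogonality with the triads through its elements gives $|L_{ij}|=|R_{ij}|=2$. In both cases, $|L_{ij}-B_i|\le2$ and $|R_{ij}-B_j'|\le2$. These two sets are unions of circuits of $N/(Y_i\cup B_i)$ and $N/(X_j\cup B_j')$, respectively. By Lemma~\ref{pairs}, there are boundedly many possibilities for $L_{ij}$ given $i$, and for $R_{ij}$ given $j$. Number these possibilities. By Ramsey's Theorem, we may assume that there are sets $L_i$ and $R_i$, with sizes independent of $i$, such that $L_{ij}=L_i$ and $R_{ij}=R_j$ whenever $i<j$.

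We shall show that some $L_j\cup R_j$ is dependent. Either $|L_j|\le2$ or $|R_j|=1$, and we treat the first case. When $|L_j|=1$, the argument does not use the fact that the $X_i$ are coclosed, so the second case follows by reversing the chain.

By Ramsey's Theorem, we may assume that $|L_j\cap X_i|$ is the same for all $i<j$. By Lemma~\ref{pairs} applied to $N/Y_1$, we may then assume that $L_j\cap X_i$ is a fixed set $L_0$ for all $i<j$. Finally, we may assume that $\sqcap(L_0,Y_j)$ is the same for all $j$. Since $Y_j\cup K_{1j}\subseteq Y_1$, it follows from \ref{skew} that

\begin{sublemma}\label{moreskew}
$K_{1j}$ is skew to $Y_j\cup L_0$.
\end{sublemma}

Let $1<j<n$. Then $L_j-L_0\subseteq X_j-X_{j-1}$. This set is non-empty, for otherwise \ref{moreskew} implies that $C_{j,j+1}=L_0\cup R_{j+1}$, which is too small. As $C_{j,j+1}\subseteq L_j\cup Y_j$, we also get from \ref{moreskew} that $L_j$ meets $D$.

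Suppose that $L_j=\{a,b\}\subseteq D$. Since $a\notin B_j$, orthogonality gives a triad $\{a,b,z\}\subseteq X_j$. As $D$ is coindependent, \ref{skew} implies that $z\in K_{j-1,j}$. Move $b$ to $K$ and $z$ to $D$. Because $N\ba\{a,b\}/z=N\ba\{a,z\}/b$, the new partition still satisfies Theorem~\ref{link}. Each $C_{hi}$ with $h<j\le i$ avoids $\{a,b\}$, and hence $z$, so all of our circuits keep their stated form. We may therefore assume that $L_j\cap D$ is a single element $a_j$ whenever $1<j<n$.

By \eqref{guts}, some $a_j$ is spanned by $K\cup\{a_2,\dots,a_{j-1}\}$. By \ref{skew}, we may replace $K$ by $K_{1j}$ here. The circuits $C_{ij}$ with $1<i<j$ now show that $a_j\in\cl(L_0\cup K_{1j}\cup R_j)$. But $a_j$ is also spanned by $Y_j\cup(L_j-a_j)$, and this set is skew to $K_{1j}-L_j$ by \ref{moreskew}. Hence $a_j\in\cl(R_j\cup(L_j-a_j))$. Thus $N$ has a circuit of size at most four, a contradiction.
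\end{proof}

\section{An Infinite Family}\label{sec:family}

Fix $k\ge60$. In this section, we construct members of $\cM_k$ all of whose minors in $\cM_k$ have large rank. We start from a $q$-lift, in the sense of Whittle \cite{Whittle}, of a chain of triangles with lines attached. We then take a quotient in which cutting or greatly shortening the chain creates a small cocircuit.

Choose $q$ from $5,7,8,16,32,\dots$ so that $11q+4\le k\le3q^2+2q-4$. Write $k=3\sigma+2q+\delta$ with $\delta\in\{1,2,3\}$. Then
\[
\delta<q,\qquad 3q<\sigma,\qquad \sigma+\delta\le q^2,\qquad k\le4\sigma.
\]
Let $\ell=\lceil\sigma/q\rceil+1$, and let $n>2k$. Take the $2n$-dimensional vector space over $GF(q)$ generated by $z,y_1,\dots,y_n,p_1,\dots,p_n$ subject to $\sum p_i=0$. Let $e_i=p_1+\dots+p_i$. The \emph{leg} $[v]$ is the set of $q$ projective points $v+\beta z$ with $\beta\in GF(q)$. Thus $[p_1]=[e_1]$ and $[p_n]=[e_{n-1}]$. Choose sets $B_i$ with
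\[
[y_i]\subseteq B_i\subseteq\bigcup_{\alpha\in GF(q)}[y_i+\alpha p_i]
\]
such that $|B_1|=|B_n|=\sigma+\delta$, and $|B_i|=\sigma$ otherwise. Each $B_i$ spans $y_i$, $p_i$, and $z$. Let $H$ be the simple matroid consisting of $z$, the legs $[p_i]$, the legs $[e_i]$ with $i<n$, and the sets $B_i$. The \emph{codimension} of a flat $F$ of $H$ is $2n-r_H(F)$.

For $i<j$, let $F_{ij}$ be the flat spanned by the sets $B_h$ with $h\notin\{i,j\}$. Choose $x_3,\dots,x_\ell$ in $B_1$ on distinct legs. For $1<j<m\le\ell$, let $F_{1jm}$ be the flat spanned by $x_m$, $y_m$, and the sets $B_h$ with $h\notin\{1,j,m\}$. Let $\cF$ consist of the flats $F_{ij}$ with $j-i\ge\ell$, the flats $F_{1jm}$, and the flats defined like the latter with the order of $1,\dots,n$ reversed. All of these have codimension three. Let $\eta_i$ be the linear functional that is $1$ on $y_i$ and $0$ on the other generators.

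\begin{lemma}\label{modcut}
Any two members of $\cF$ meet in a flat of codimension at least five.
\end{lemma}

\begin{proof}
Let $V$ be the sum of their annihilators, and let $V'$ be the space obtained by restricting the members of $V$ to the span of the $p_i$. If both flats are indexed by pairs, then $\dim V'\ge2$, and $V$ contains three of the $\eta_i$. Otherwise, $\dim V'\ge3$, since neither index set contains the other. In that case, $V$ clearly contains two of the $\eta_i$ unless, up to reversal, the flats are $F_{1jm}$ and $F_{1jm'}$. Their annihilators contain $\eta_j$. Each also contains a functional that is $1$ on $p_1$, is $-1$ on $p_j$, and is $0$ on all other generators except possibly $y_1$. As $x_m$ and $x_{m'}$ are on different legs, these functionals differ by a non-zero multiple of $\eta_1$. Thus $\dim V\ge5$ in every case.
\end{proof}

By Lemma~\ref{modcut}, $\cF\cup\{E(H)\}$ is a modular cut of the truncation of $H$ to rank $2n-2$. Let $M_n$ be the corresponding elementary quotient, which is simple and has rank $2n-3$. Its hyperplanes are the members of $\cF$, together with those flats of $H$ of codimension four that lie in no member of $\cF$.

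\begin{lemma}\label{inMk}
$M_n\in\cM_k$.
\end{lemma}

\begin{proof}
The complement of $F_{ij}$ is the union of $B_i$, $B_j$, $[p_i]$, $[p_j]$, and $[e_i],\dots,[e_{j-1}]$. If $j-i\ge\ell$, this has at least $2\sigma+\delta+(\ell+1)q\ge k$ elements. The complement of $F_{1jm}$ contains $m+1\ge4$ legs of the form $[p_h]$ or $[e_h]$, and all but at most $2q$ elements of $B_1\cup B_j\cup B_m$. Thus it too has at least $k$ elements.

Now let $F$ be a flat of codimension four. If $z\notin F$, then $F$ misses an element of each $[e_i]$, so we may assume that $z\in F$. Let $I=\{i:B_i\not\subseteq F\}$. Then $|I|\ge3$. For $i$ in $I$, either $F$ avoids $B_i$, or it avoids $[p_i]$ and meets $B_i$ within one leg. Hence $F$ misses at least $\sigma|I|$ elements, and we may assume that $I=\{i,j,m\}$ with $i<j<m$.

The other sets $B_h$ span a flat $F^0$ of codimension five, and $F-F^0$ is a parallel class of $H/F^0$. The classes of $H/F^0$ are the non-empty intersections of $B_i\cup B_j\cup B_m$ with legs, along with
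\[
[p_i]\cup[e_i]\cup\dots\cup[e_{j-1}],\qquad[p_j],\qquad[e_j]\cup\dots\cup[e_{m-1}]\cup[p_m].
\]
A largest class is the first or last of those displayed; by symmetry, suppose it is the last. The first has at least $2q$ elements unless $i=1$, in which case $|B_i|=\sigma+\delta$. Thus $F$ misses at least $3\sigma+2q+\delta$ elements.
\end{proof}

\begin{lemma}\label{nosmall}
Every minor of $M_n$ in $\cM_k$ has rank at least $n/\ell-3$.
\end{lemma}

\begin{proof}
Such a minor is a simple spanning restriction of $M_n/C$ for some flat $C$ of $M_n$. The minor has rank at least two, so $C$ is a flat of $H$ of codimension at least five. Let the \emph{weight} of a set be the number of parallel classes of $H/C$ that it meets. Every cocircuit of $M_n$ avoiding $C$ has weight at least $k$. Hence we have the following.

\begin{sublemma}\label{weight}
If a flat of $H$ contains $C$, and either is in $\cF$ or has codimension at least four, then its complement has weight at least $k$.
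\end{sublemma}

Let $C^+=\cl_H(C\cup z)$. Each parallel class of $H/C^+$ has weight at most $q$. Call an index $i$ \emph{live} if $p_i\notin C^+$, and \emph{free} if $B_i\cap C^+=\emptyset$. Cut the sequence $1,\dots,n$ after each $h<n$ for which $e_h\in C^+$. The live indices in one of the resulting intervals, if there are any, form a \emph{string}. Each string has at least two members.

For consecutive members $i<j$ of a string, choose a functional $\phi_{ij}$ vanishing on $C^+$ that is $1$ on $p_i$, is $-1$ on $p_j$, and is $0$ on all other generators except possibly $y_i$ and $y_j$. These functionals, together with the $\eta_i$ for free $i$, form a basis $\Phi$ of the annihilator of $C^+$. Thus $|\Phi|\ge4$.

The support of $\eta_i$ is $B_i$. Outside the sets $B_h$ with $h$ free, the support of $\phi_{ij}$ lies in the parallel classes of $H/C^+$ containing $p_i$, $e_i$, and $p_j$. The first two of these classes coincide if $i$ is first in its string, and the last two coincide if $j$ is last.

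Call a subset of $\Phi$ \emph{closed} if, whenever it contains $\phi_{ij}$, it contains $\eta_h$ for each free $h$ in $\{i,j\}$. Its weight is the weight of the union of the supports of its members. By \ref{weight}, a closed set of size four has weight at least $k$. A smaller closed set can be enlarged by adding some $\eta_i$ if one is available, and some $\phi_{ij}$ otherwise. This adds at most $\sigma$ to the weight, or $\sigma+\delta$ in the case of $\eta_1$ and $\eta_n$.

If $i$ is free but not live, then $B_i$ has weight at most $q$. As $4q<k$, there is at least one string.

\begin{sublemma}\label{free}
Every string has at least three members, all of which are free.
\end{sublemma}

A string with two members gives a closed set of size four and weight at most $q+3\sigma+2\delta<k$. Now suppose that some member of a string is not free. If the string also has a free member, take three consecutive members that include both kinds. Otherwise, take the first three. The two functionals $\phi_{ij}$ joining these members lie in a closed set of size $2+f$, where $f\le2$ is the number of them that are free. This set has weight at most $5q+f\sigma$, since an index $1$ or $n$ adds $\delta$ but saves $q$. If $f=0$, its weight is at most $4q$. In each case, it extends to a closed set of size four and weight at most $5q+2\sigma+\delta<k$. Thus \ref{free} holds.

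By \ref{free}, $C\subseteq F_{ij}$ whenever $i$ and $j$ are in the same string. If they are consecutive, then the complement of $F_{ij}$ has weight at most $2\sigma+3q<k$. By \ref{weight}, it follows that $j-i<\ell$.

Suppose that a string has last three members $i<j<m$, where $m\ne n$. Then $\{\phi_{jm},\eta_i,\eta_j,\eta_m\}$ has weight at most $2q+2\sigma+|B_i|$, so $i=1$. The complement of $F_{1m}$ has weight at most $2\sigma+\delta+2q<k$, so $m\le\ell$. But now $F_{1jm}$ contains $C$, and its complement has weight at most $(3\sigma+\delta-1-q)+3q=k-1$. This contradicts \ref{weight}.

Hence every string ends at $n$ and, by symmetry, starts at $1$. It therefore has at least $n/\ell$ members. Thus $C$ has codimension at least $n/\ell$, and the lemma follows.
\end{proof}

\section{Proofs of the Main Theorems}

We first assemble the lemmas to obtain Theorems~\ref{main} and~\ref{large}. We then prove Theorem~\ref{threeconn}, which is the only one of the three that relies on Theorem~\ref{MO}.

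\begin{proof}[Proof of Theorem~\ref{main}]
The dual of a minor-minimal member of $\cM_5$ is a minor-minimal good matroid. By Lemma~\ref{pump}, such matroids have bounded size. For $k\ge60$, Lemmas~\ref{inMk} and~\ref{nosmall} show that $\cM_k$ has minor-minimal members of arbitrarily large rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Let $M$ be a non-empty simple matroid with none of the four listed minors. Then $M^*\in\cN$, and $|E(M)|\le c\,r(M)$ by Theorem~\ref{density}. By Lemma~\ref{smallcircuit}, $M$ has a cocircuit of size at most $cc_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threeconn}]
Let $M$ be a counterexample. By Theorem~\ref{MO}, $M$ has an $H_{12}$-minor. By \cite[Theorem~2.3]{MO}, a $3$-connected matroid of rank and corank at least three with no $U_{2,5}$- or $F_7$-minor is ternary or is $F_7^*$. Thus $M$ is ternary, and we view its minors as sets of points in ternary projective spaces. Eight points in a ternary plane form a member of $\cM_4$, which has an $F_7^-$- or $P_7$-minor by Theorem~\ref{MO}. It therefore suffices to find such a minor of $M$.

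Let $X$ and $Y$ be the two copies of $O_7\ba p$ in $H_{12}$. Among the minors of $M$ that have this copy of $H_{12}$ as a minor and satisfy $\kappa(X,Y)\ge2$, choose a minimal one, $M_1$. Write $H_{12}=M_1/K\ba D$. For each $e$ in $K\cup D$, there is a set $S_e$ containing $X$ and avoiding $Y\cup e$ with $\lambda(S_e)=\lambda(S_e\cup e)=2$. Moreover, $e$ is in the closure of $E(M_1)-(S_e\cup e)$ if $e\in K$, and in its coclosure if $e\in D$.

The sets with $\lambda=2$ that contain $X$ and avoid $Y$ are closed under intersection, so $\lambda(X)=2$. Take a minimal such set $S\ne X$, and take $e$ in $S-X$. Then $S\cap S_e=X$, so $S\cap(S_e\cup e)=X\cup e$ and $\lambda(X\cup e)=2$. It follows that $e\in\cl(X)$ if $e\in K$, while $\lambda_{M_1\ba e}(X)=1$ if $e\in D$. Let $L$ be the line common to the spans of $X$ and $E(M_1)-X$. By \eqref{drop}, one of the following holds.
\begin{enumerate}
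\item[(i)] $e\in D$, the set $X$ forms $O_7\ba p$ in $M_1$, and $L$ passes through $p$.
\item[(ii)] $e\in K$, the set $X$ has rank four, and $e\in L$. Contracting $e$ takes $X$ to $O_7\ba p$ and $L$ to $p$.
\end{enumerate}
Label $X$ by $a,b,c,d,f,g$ as in the introduction. Let $X^+$ be $X$ in (i), and $X\cup e$ in (ii).

\begin{sublemma}\label{fill}
Contracting some subset of $X$ that is skew to $L$ places elements of $X^+$ at all four points of $L$.
\end{sublemma}

In (i), contract one of $f$ and $g$ that is not on $L$. In (ii), contract $f$ and $g$ if $a,b,c,d$ are collinear. If they are not, then $\{a,b,c,d,e\}$ has rank three, and $e$ is on no line through two of the others. As $U_{3,5}$ is not ternary, three of $a,b,c,d$ are collinear. Contract the fourth, along with one of $f$ and $g$ that is not parallel to it in $O_7/p$. Thus \ref{fill} holds.

\begin{sublemma}\label{eight}
The matroid formed by $X$ and the four points of $L$ has a rank-$3$ minor with at least eight points.
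\end{sublemma}

In (i), this holds because $L$ contains at most two points of $X$. Assume (ii). If $a,b,c,d$ are not collinear, then contracting $c$ leaves at least four points off $L$, namely $f$, $g$, and two of $a,b,d$. If they are collinear, then $f,g,b$ are not, since $r(X)=4$. Contracting $f$ then leaves $g,b,c,d$ as four distinct points off $L$. Thus \ref{eight} holds.

The same analysis applies to $Y$. Apply Theorem~\ref{link} to $X$ and $Y^+$. In the resulting minor, both sets are unchanged, and their spans meet in a line that is the image of the line $L$ for each of them. Applying \ref{fill} to $Y$, and then \ref{eight} to $X$, gives the required minor.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DHKMU} J. Davies, M. Hatzel, K. Knauer, R. McCarty, and T. Ueckerdt, Girth in $GF(q)$-representable matroids, arXiv:2504.21797.

\bibitem{FW} G. Fijav\v{z} and D. R. Wood, Graph minors and minimum degree, \emph{Electron. J. Combin.} 17 (2010), R151.

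\bibitem{GGW} J. Geelen, B. Gerards, and G. Whittle, Excluding a planar graph from $GF(q)$-representable matroids, \emph{J. Combin. Theory Ser. B} 97 (2007), 971--998.

\bibitem{GK} J. Geelen and K. Kabell, The Erd\H{o}s--P\'osa property for matroid circuits, \emph{J. Combin. Theory Ser. B} 99 (2009), 407--419.

\bibitem{GN} J. Geelen and P. Nelson, Projective geometries in exponentially dense matroids, I and II, \emph{J. Combin. Theory Ser. B} 113 (2015).

\bibitem{GWRota} J. Geelen and G. Whittle, Branch-width and Rota's conjecture, \emph{J. Combin. Theory Ser. B} 86 (2002), 315--330.

\bibitem{GW} J. Geelen and G. Whittle, Cliques in dense $GF(q)$-representable matroids, \emph{J. Combin. Theory Ser. B} 87 (2003), 264--269.

\bibitem{HJ} R. Halin and H. A. Jung, \"Uber Minimalstrukturen von Graphen, insbesondere von $n$-fach zusammenh\"angenden Graphen, \emph{Math. Ann.} 152 (1963), 75--94.

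\bibitem{Haussler} D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, \emph{J. Combin. Theory Ser. A} 69 (1995), 217--232.

\bibitem{Mader} W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, \emph{Math. Ann.} 174 (1967), 265--268.

\bibitem{MO} M. Mizell and J. Oxley, Unavoidable minors of matroids with minimum cocircuit size four, \emph{Electron. J. Combin.}, to appear. Numbering follows arXiv:2507.09015.

\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{RS} N. Robertson and P. D. Seymour, Graph minors. XX. Wagner's conjecture, \emph{J. Combin. Theory Ser. B} 92 (2004), 325--357.

\bibitem{Thomassen} C. Thomassen, Girth in graphs, \emph{J. Combin. Theory Ser. B} 35 (1983), 129--141.

\bibitem{Whittle} G. Whittle, $q$-lifts of tangential $k$-blocks, \emph{J. London Math. Soc.} (2) 39 (1989), 9--15.

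\end{thebibliography}

\end{document}
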